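\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz-cd}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calH}{\mathcal H}
\newcommand{\calO}{\mathcal O}
\newcommand{\ma}{\mathbf a}
\newcommand{\mb}{\mathbf b}
\newcommand{\mc}{\mathbf c}
\newcommand{\mv}{\mathbf v}
\newcommand{\mx}{\mathbf x}
\newcommand{\my}{\mathbf y}
\newcommand{\mz}{\mathbf z}
\newcommand{\eps}{\varepsilon}
\newcommand{\tL}{\widetilde\Lambda}
\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\DeclareMathOperator{\HH}{H}
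\DeclareMathOperator{\MM}{M}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}

\title[Minimal realizations of Brauer classes]{Brauer classes on K3 surfaces from hyperk\"ahler contractions of minimal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frei, Petok and V\'arilly-Alvarado realize each nontrivial $n$-torsion Brauer class on a very general K3 surface as a $\PP^{n-1}$-bundle contracted in a hyperk\"ahler manifold of dimension at most $4n-2$. We extend their theorem to every projective K3 surface, and we determine exactly which dimensions occur among manifolds of K3$^{[N]}$-type. For surfaces of fixed degree the least dimension is $2n+O(n^{1/4+\eps})$, while $2n$ is a lower bound in every deformation type. On a fixed surface it is $2n+O(1)$ precisely when the Picard rank is at least three or there is a genus one fibration. If the degree may vary, the least dimension can equal $4n-2$.
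\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main Results}

Let $S$ be a complex projective K3 surface. An \'etale $\PP^{n-1}$-bundle over $S$ determines a class in $\Br(S)[n]$, and several classical bundles of this kind are contracted loci in hyperk\"ahler manifolds. Examples include conic bundles in fourfolds \cite{vGK} and a $\PP^3$-bundle in a Hilbert scheme of four points \cite{HT1}. Frei, Petok and V\'arilly-Alvarado \cite{FPV} showed that such examples are instances of a general construction. We give a name to its output.

\begin{defn}\label{def:real}
Let $n\ge 2$, $m\geq 0$ and $\alpha\in\Br(S)[n]$. A \emph{realization of $\alpha$ of type $(n,m)$} is a commutative diagram
\[
\begin{tikzcd}
E \arrow[r,hook]\arrow[d] & Q\arrow[r,hook]\arrow[d,"f"] & X\arrow[d,"\pi"]\\
S\times\{\mathrm{pt}\}\arrow[r,hook] & S\times M\arrow[r,"\iota"] & Y
\end{tikzcd}
\]
with the following properties.
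\begin{enumerate}
\item $X$ and $M$ are projective hyperk\"ahler manifolds, and $\dim M=2m$.
\item $\pi$ is a birational morphism onto a normal projective variety, with exceptional locus $Q$.
\item $f$ is an \'etale $\PP^{n-1}$-bundle and $\iota$ is finite.
\item The bundle $E=f^{-1}(S\times\{\mathrm{pt}\})$ has Brauer class $\alpha$.
\end{enumerate}
\end{defn}

In any realization, $\iota$ is a closed immersion and $\dim X=2n+2m$ (Lemma~\ref{lem:normal}). The main theorem of \cite{FPV} says that if $S$ has Picard rank one, then every nontrivial $\alpha\in\Br(S)[n]$ has a realization with $m\le n-1$, that is, with $\dim X\le 4n-2$.

We remove the hypothesis on $S$ and replace the inequality by an exact criterion. Call $\lambda\in\HH^2(S,\Z)$ a \emph{lift} of $\alpha$ if $\lambda/n$ is a B-field for $\alpha$. Call it \emph{$n$-primitive} if no prime factor of $n$ divides it. When $\alpha$ has order exactly $n$, every lift is $n$-primitive. Put
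\[
\Sigma_n(\alpha)=\bigl\{\,m\in\{0,\dots,n-1\} : \lambda^2\equiv 2m-2 \bmod 2n\ \text{ for some $n$-primitive lift $\lambda$ of $\alpha$}\,\bigr\}.
\]
This set is never empty (\S\ref{ss:lifts}). Let $m_n(\alpha)$ be its least element.

\begin{theorem}[see Theorems~\ref{thm:exist} and~\ref{thm:converse}]\label{thm:main}
Let $S$ be any projective K3 surface, and let $\alpha\in\Br(S)[n]$ be nontrivial. Then $\alpha$ has a realization of type $(n,m)$ with $X$ of K3$^{[n+m]}$-type if and only if $m\in\Sigma_n(\alpha)$. In particular such realizations always exist, and the least dimension of $X$ among them is
\[
2n+2m_n(\alpha).
\]
\end{theorem}

\subsection*{The size of a minimal construction}
The excess $m_n(\alpha)$ is much smaller than $n$ unless $n$ shares a large factor with the degree of $S$.

\begin{theorem}[see \S\ref{sec:dioph}]\label{thm:bounds}
Let $S$ have Picard rank $\rho$ and a primitive polarization of degree $2d$. Let $\alpha\in\Br(S)[n]$ be nontrivial.
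\begin{enumerate}
\item For every $\eps>0$ there is a constant $C_\eps$, depending only on $\eps$, such that
\[
m_n(\alpha)\le C_\eps\,\gcd(n,d)^{3/4}\,n^{1/4+\eps}.
\]
\item If $\rho\ge2$, then $m_n(\alpha)\le C_S(\log n)^2$ for a constant $C_S$ depending only on $S$.
\item The numbers $m_n(\alpha)$ are bounded as $n$ and $\alpha$ vary if and only if $\rho\ge3$ or $S$ has a genus one fibration. If $\rho\ge12$, they are all zero.
\item If $\rho=1$ and $n\mid d$, then some class $\alpha$ of order $n$ has $m_n(\alpha)=n-1$.
\end{enumerate}
\end{theorem}

For fixed degree, the bound $4n-2$ therefore improves to $2n+O(n^{1/4+\eps})$. The leading term is optimal in every deformation type, because $\dim X\geq 2n$. By (4), the bound $4n-2$ is the best one for K3$^{[N]}$-type that is uniform in the degree. Lowering the exponent $1/4$ would improve the Burgess exponent for runs of quadratic nonresidues (Example~\ref{ex:prime}).

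\subsection{Other deformation types}
In most cases the hypothesis on the deformation type can be dropped from the lower bound.

\begin{theorem}[see \S\ref{sec:proofs}]\label{thm:types}
Let $\alpha\in\Br(S)[n]$ be nontrivial. Every realization of $\alpha$ of type $(n,m)$ has $\dim X\ge 2n+2m_n(\alpha)$ in each of the following cases:
\begin{enumerate}
\item $X$ is of one of the known deformation types (K3$^{[N]}$, generalized Kummer, OG6, OG10);
\item $X$ is arbitrary, $S$ has Picard rank one, and $n=2$ or $n\ge10$.
\end{enumerate}
\end{theorem}

Part (2) uses three recent preprints of Fu, Wang and Zheng on manifolds with $b_2=23$. Nothing else in this paper depends on them. We do not exclude a smaller realization in an unknown deformation type when $\rho=1$ and $3\le n\le 9$, or when $2\le\rho\le11$. Our lower bounds refer to Definition~\ref{def:real}, in which $Q$ is the whole exceptional locus, as it is in \cite[Theorem~1.1]{FPV}.

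\subsection{Relation to earlier work}
For $(n,m)=(2,0)$ and very general $S$, Theorem~\ref{thm:main} is the theorem of van Geemen and Kapustka \cite[Theorem~0.1]{vGK}; see also \cite{GvG}. Hassett and Tschinkel \cite{HT1,HT2} described the projective bundles in exceptional loci of low dimension.

In Picard rank one, the existence half of Theorem~\ref{thm:main} is a reformulation of \cite[Theorem~5.1]{FPV}. We use the same Uhlenbeck contraction of Yoshioka's moduli spaces \cite{Yos}, and the extension to all Picard ranks needs only a suitable polarization. The main new results are the converse and the estimates of Theorem~\ref{thm:bounds}.

The converse uses the work of Bayer and Macr\`i \cite{BM1,BM2}. Lemmas~\ref{lem:basis} and~\ref{lem:ext} are versions of their parallelogram argument \cite[\S9]{BM2}. Bakker \cite{Bak} classified Lagrangian planes through spaces of extensions, and Bakker and Lehn \cite{BL} deform K3$^{[N]}$-type contractions to Bridgeland contractions. We follow both ideas.

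\subsection*{Outline}
Background is collected in \S\ref{sec:prelim}. In \S\ref{sec:geometry} we study the exceptional locus of an arbitrary realization and deform it. Existence is proved in \S\ref{sec:exist} and the converse in \S\ref{sec:converse}. We estimate $m_n(\alpha)$ in \S\ref{sec:dioph}, assemble the main theorems in \S\ref{sec:proofs}, and compare with the prime-order constructions of \cite{FPV} in \S\ref{sec:examples}.

\subsection*{Notation}
The ground field is $\C$. Hyperk\"ahler manifolds are compact and irreducible, and a point counts as one. We write $q$ for the Beauville--Bogomolov form, $x\cdot y$ for the pairing in any lattice, $T(S)$ for the transcendental lattice, and $U$ for the hyperbolic plane. The Mukai pairing is $(r,\lambda,s)\cdot(r',\lambda',s')=\lambda\cdot\lambda'-rs'-r's$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Brauer classes and their lifts}\label{ss:lifts}\

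\noindent References: \cite[Chapter 18]{Huy}, \cite{HS}.

\smallskip
The Kummer sequence gives an exact sequence
\[
0\to\NS(S)/n\to\HH^2(S,\Z/n)\to\Br(S)[n]\to0.
\]
So the lifts of $\alpha$ form a coset of $\NS(S)+n\HH^2(S,\Z)$. Since $\HH^2(S,\Z)$ is even, $\lambda^2\bmod 2n$ depends only on $\lambda\bmod n$. We have $\Sigma_n(\alpha)=\Sigma_n(\alpha^{-1})$, so sign conventions will not matter.

Let $h$ be a primitive ample class. Choose a subgroup of $\HH^2(S,\Z)$ complementary to $\Z h$, and a lift $\lambda_0$ of $\alpha$ in it. Then
\begin{equation}\label{eq:lifts}
\lambda_0+kh\ \text{ is a lift of $\alpha$, and is not divisible by any prime $p\nmid k$.}
\end{equation}
Taking $k=1$ shows that $\Sigma_n(\alpha)\ne\emptyset$.

A $\PP^{n-1}$-bundle $E\to S$ has a class $w(E)\in\HH^2(S,\Z/n)$, the obstruction to lifting its structure group to $\mathrm{SL}_n$. This class depends only on the underlying topological bundle, and it maps to the Brauer class of $E$.

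Given a B-field $B$, a twisted sheaf $F$ has a Mukai vector $\ch^B(F)\sqrt{\mathrm{td}(S)}=(r,\lambda,s)\in\HH^*(S,\Z)$, with $\lambda-rB\in\NS(S)_\Q$. If $F$ is locally free, then $\ch^B(F)$ is by construction the Chern character of a topological vector bundle with the same projectivization \cite[Proposition~1.2]{HS}. Hence
\begin{equation}\label{eq:w}
w(\PP(F))=\pm\lambda\bmod r.
\end{equation}
A Fourier--Mukai equivalence of twisted K3 surfaces induces an isometry of integral Mukai lattices, compatible with Mukai vectors \cite[Proposition~4.3]{HS}.

\subsection{The Mukai lattice of a manifold of K3$^{[N]}$-type}\

\noindent References: \cite[\S9]{Mar}, \cite{BHT}.

\smallskip
Let $X$ be of K3$^{[N]}$-type with $N\ge2$. Markman constructs a primitive embedding
\[
\HH^2(X,\Z)\subset\tL_X\cong U^4\oplus E_8(-1)^2,
\]
canonical up to isometry. Its orthogonal complement is generated by a class $\mv$, unique up to sign, with $\mv^2=2N-2$. Declaring $\mv$ to be of type $(1,1)$ gives $\tL_X$ a Hodge structure. We call its integral $(1,1)$-classes algebraic.

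\begin{theorem}\label{thm:markman}
Let $X$ and $X'$ be projective and of K3$^{[N]}$-type.
\begin{enumerate}
\item \cite[Theorems 1.3 and 9.8]{Mar} Suppose a Hodge isometry $\tL_X\to\tL_{X'}$ maps $\HH^2(X,\Z)$ onto $\HH^2(X',\Z)$ and some K\"ahler class to a K\"ahler class. Then its restriction to $\HH^2$ is induced by an isomorphism $X\cong X'$.
\item \cite[Theorem 12.1]{BM2}, \cite[Theorem 1]{BHT} If $\omega\in\NS(X)_\R$ is nef but not ample and $q(\omega)>0$, then $\omega$ is orthogonal to an algebraic class $\mc\in\tL_X$ satisfying
\begin{equation}\label{eq:wall}
\mc\neq0,\qquad \mc^2\ge-2,\qquad 0\le\mc\cdot\mv\le\mv^2/2.
\end{equation}
\end{enumerate}
\end{theorem}

\subsection{Stability conditions and moduli spaces}\label{ss:stab}\

\noindent References: \cite[Theorem 1.1]{Bri}, \cite[Theorem 1.3 and \S\S6--7]{BM1}, \cite[\S\S2--3]{BM2}.

\smallskip
Let $S'$ be a projective K3 surface. Its algebraic Mukai lattice $\HH^*_{\rm alg}(S',\Z)$ has signature $(2,\rho(S'))$. The vectors $\Omega\in\HH^*_{\rm alg}(S',\Z)\otimes\C$ whose real and imaginary parts span a positive plane form two components, exchanged by conjugation. One of them is distinguished by the ample cone. Let $\mathcal P_0^+$ be the open subset of that component on which $\Omega$ is orthogonal to no algebraic class of square $-2$.

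Let $\mathcal F$ be a family of objects of $D^b(S')$ of class $\mc$ over a base $W$, possibly twisted by a Brauer class on $W$. Pairing with the K\"unneth component of its Mukai vector in $\HH^*(S')\otimes\HH^2(W)$ defines the Mukai homomorphism $\theta_{\mathcal F}\colon\mc^\perp\to\HH^2(W,\Q)$. It commutes with base change, and is unchanged on tensoring $\mathcal F$ with a twisted line bundle from $W$. It is additive in exact triangles, on classes orthogonal to all three Mukai vectors.

\begin{theorem}[Bridgeland, Yoshioka, Bayer--Macr\`i]\label{thm:moduli}
For each $\Omega\in\mathcal P_0^+$ there is a stability condition $\sigma\in\mathrm{Stab}^\dagger(S')$ with central charge $\mx\mapsto\Omega\cdot\mx$. The class of a $\sigma$-stable object has square at least $-2$. Let $\mc$ be a primitive algebraic class with $\mc^2\ge-2$ that has no strictly $\sigma$-semistable objects.
\begin{enumerate}
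\item The moduli space $\MM_\sigma(\mc)$ is a nonempty projective hyperk\"ahler manifold of dimension $\mc^2+2$. It carries a twisted universal family $\mathcal C$, whose Mukai homomorphism we denote by $\theta_\mc$.
\item If $\mc^2>0$, then $\MM_\sigma(\mc)$ is of K3$^{[N]}$-type, and $\theta_\mc$ is a Hodge isometry onto its integral second cohomology whose inverse is Markman's embedding. The class $\theta_\mc\bigl(\operatorname{Im}(-\Omega/(\Omega\cdot\mc))\bigr)$ is ample.
\item If $\mc^2=0$, then $\theta_\mc$ induces an isometry $\mc^\perp/\Z\mc\cong\HH^2(\MM_\sigma(\mc),\Z)$. The relative $R\Hom(\mathcal C,-)$ is an equivalence from $D^b(S')$ to a twisted derived category of the K3 surface $\MM_\sigma(\mc)$.
\end{enumerate}
\end{theorem}

\section{The geometry of the exceptional locus}\label{sec:geometry}

In this section we fix a realization of type $(n,m)$, with $X$ of arbitrary deformation type, and write $Z=S\times M$. Let $\ell\in\HH_2(X,\Z)$ be the class of a line in a fiber of $f$. We view $\ell$ in $\HH^2(X,\Q)$ by means of $q$. Let $\omega_0$ be the pullback of an ample class on $Y$. Then $q(\omega_0)>0$ and $\omega_0\cdot\ell=0$, so $q(\ell)<0$. For $x\in\ell^\perp$, the restriction $x|_Q$ is the pullback of a unique class $x_Z$ on $Z$. We write $x_S$ for the restriction of $x_Z$ to $S\times\{\mathrm{pt}\}$.

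\subsection{The normal bundle and deformations}
The next two lemmas are standard in the theory of symplectic contractions; compare \cite{Wie,Huy97}.

\begin{lemma}\label{lem:normal}
We have $\dim X=2n+2m$ and $N_{Q/X}\cong\Omega_{Q/Z}$. The map $\iota$ is a closed immersion.
\end{lemma}

\begin{proof}
Every holomorphic two-form on $Q$ comes from $Z$. So the surjection $T_X|_Q\cong\Omega_X|_Q\to\Omega_{Q/Z}$ defined by the symplectic form factors through $N_{Q/X}$. This gives $\dim X\ge\dim Z+2n-2$.

A rational curve in $X$ moves in a family of dimension at least $\dim X-2$ \cite{Ran}, \cite[Theorem~4.1]{AV}. Small deformations of a line in a fiber of $f$ are contracted by $\pi$, so they are again lines in fibers. These form a family of dimension $\dim Z+2n-4$. Hence $\dim X=\dim Z+2n-2$, and $N_{Q/X}\to\Omega_{Q/Z}$ is an isomorphism.

Let $I$ be the ideal of $Q$. The sheaves $I^k/I^{k+1}=\Sym^kT_{Q/Z}$ have no higher direct images under $f$, by the Euler sequence. Since $Q=\pi^{-1}(\iota(Z))$ as a set, the theorem on formal functions gives $R^1\pi_*I=0$. Thus $\calO_Y=\pi_*\calO_X\to\pi_*\calO_Q=\iota_*\calO_Z$ is surjective.
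\end{proof}

Let $\Delta\subset\Def(X)$ be the smooth hypersurface germ along which $\ell$ remains of type $(1,1)$. We identify the cohomology groups of the fibers over $\Delta$ by parallel transport.

\begin{lemma}\label{lem:deform}
Over $\Delta$ the submanifold $Q$ extends to a family $Q_t\subset X_t$, and $f$ extends to a family of $\PP^{n-1}$-bundles $f_t\colon Q_t\to Z_t=S_t\times M_t$. Here $S_t$ and $M_t$ are deformations of $S$ and $M$.
\end{lemma}

\begin{proof}
Since $Rf_*\Omega_{Q/Z}=\calO_Z[-1]$, we have $h^0(N_{Q/X})=0$ and $h^1(N_{Q/X})=1$. So the germ at $[Q]$ of the relative Douady space is a closed subgerm of $\Def(X)$ of codimension at most one. A line in a fiber is a free curve in $Q$, so it deforms with $Q$. The support of the subgerm therefore lies in $\Delta$, and must equal $\Delta$.

By Kodaira's stability theorem for fibrations \cite{Kod} and the rigidity of $\PP^{n-1}$, the bundle $f$ deforms with $Q$. Finally $\HH^1(T_Z)=\HH^1(T_S)\oplus\HH^1(T_M)$, so the product of the Kuranishi families of $S$ and $M$ is the Kuranishi family of $Z$.
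\end{proof}

A local section of the family $M_t$ gives a family of bundles $E_t\to S_t$. The class $w(E_t)$ is topological, so it is constant in $t$.

\subsection{The second Betti number}

\begin{prop}\label{prop:betti}
In every realization, $24-\rho(S)\le b_2(X)\le23$.
\end{prop}

\begin{proof}
Consider the quadratic form $x\mapsto x_S^2$ on $\ell^\perp\otimes\C$. It vanishes on the period of $X_t$ for each $t\in\Delta$, because a holomorphic two-form on $S_t$ has square zero. By local Torelli, these periods fill an open subset of the quadric $q=0$ in $\PP(\ell^\perp\otimes\C)$. This quadric is irreducible, as $\ell^\perp$ is nondegenerate of rank at least three. So $x_S^2=\kappa\, q(x)$ for a constant $\kappa$. Taking $x=\omega_0$ shows that $\kappa>0$.

It follows that $x\mapsto x_S$ is an injective morphism of Hodge structures $\ell^\perp\to\HH^2(S,\Q)$. Its image has nonzero $(2,0)$-part, so it contains $T(S)_\Q$. It also contains an ample class. Hence $23-\rho(S)\le b_2(X)-1\le22$.
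\end{proof}

\subsection{A convenient deformation}

\begin{lemma}\label{lem:special}
There are $t\in\Delta$ and $\omega\in\NS(X_t)_\R$ with the following properties.
\begin{enumerate}
\item $X_t$ is projective, and its transcendental lattice has rank two.
\item $\omega$ is nef and $q(\omega)>0$. An irreducible curve has $\omega$-degree zero if and only if it lies in a fiber of $f_t$.
\item $\omega^\perp\cap\NS(X_t)_\Q=\Q\ell$.
\item $\omega-\eps\ell$ is ample for all small $\eps>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\widetilde X_t$ be the blow-up of $X_t$ along $Q_t$, with exceptional divisor $D_t$. The conormal bundle of $Q$ restricts to the ample bundle $T_{\PP^{n-1}}$ on each fiber of $f$. So $-D_0$ is relatively ample over $Y$. Thus there is $r>0$ such that the condition
\begin{equation}\label{eq:open}
q(\omega)>0,\qquad r\omega-D_t\text{ is ample on }\widetilde X_t,\qquad \omega_{Z_t}\text{ is ample on }Z_t
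\end{equation}
holds for $t=0$ and $\omega=\omega_0$.

Condition \eqref{eq:open} persists for small $t\in\Delta$ at which $\omega_0$ remains algebraic. Such $X_t$ are K\"ahler and Moishezon, hence projective. Their periods fill an open set of positive planes in $\langle\ell,\omega_0\rangle^\perp\otimes\R$. Choosing a rational plane gives (1).

For this $t$, condition \eqref{eq:open} is open in $\omega\in\ell^\perp\cap\NS(X_t)_\R$, and a very general $\omega$ near $\omega_0$ satisfies (3). Any $\omega$ satisfying \eqref{eq:open} also satisfies (2). Indeed, a curve $C\not\subset Q_t$ with strict transform $\widetilde C$ has $r\omega\cdot C>D_t\cdot\widetilde C\ge0$, and a curve $C\subset Q_t$ has $\omega\cdot C=\omega_{Z_t}\cdot f_{t*}C$.

For (4), write an ample class as $\eta-s\ell$ with $\eta\in\ell^\perp$. Then $s>0$, since $\ell$ is effective and $q(\ell)<0$. For small $\delta>0$ the class $\omega-\delta\eta$ satisfies \eqref{eq:open}, so it is nef. Hence $\omega-\delta s\ell=(\omega-\delta\eta)+\delta(\eta-s\ell)$ is ample.
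\end{proof}

\section{Existence via the Uhlenbeck contraction}\label{sec:exist}

Let $\mc$ be a primitive twisted Mukai vector of positive rank with $\mc^2\ge-2$. Let $h$ be a $\mc$-generic polarization, meaning one that avoids a certain locally finite set of walls. Yoshioka proves that the moduli space $\MM_h(\mc,\alpha)$ of stable twisted sheaves is a nonempty projective hyperk\"ahler manifold of dimension $\mc^2+2$, deformation equivalent to a Hilbert scheme of points on a K3 surface \cite[Theorem~3.16]{Yos}.

The Uhlenbeck contraction \cite{Li}, \cite[Proposition~8.2]{BM2} identifies two $\mu$-stable sheaves when they have the same double dual and the same cycle of singularities. We use the following description of it, which has no hypothesis on the Picard rank.

\begin{theorem}[{\cite[Theorem 3.2]{FPV}}]\label{thm:uhl}
Let $\ma$ and $\mv=\ma+(0,0,-1)$ be primitive $\alpha$-twisted Mukai vectors of rank $n>1$, with $\ma^2\ge-2$, and let $h$ be generic for both. Suppose that every member of $\MM_h(\ma,\alpha)$ is $\mu$-stable and locally free. Suppose also that every $F\in\MM_h(\mv,\alpha)$ is $\mu$-stable, with $F^{\vee\vee}/F$ of length at most one.

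Then the exceptional locus of the Uhlenbeck contraction of $\MM_h(\mv,\alpha)$ is the projectivization of the twisted universal bundle on $S\times\MM_h(\ma,\alpha)$. On this locus the contraction is the bundle projection followed by a finite morphism. The bundle over each $S\times\{A\}$ has class $\alpha$.
\end{theorem}

\begin{theorem}\label{thm:exist}
Let $S$ be a projective K3 surface, $\alpha\in\Br(S)[n]$ with $n\geq2$, and $m\in\Sigma_n(\alpha)$. Then $\alpha$ has a realization of type $(n,m)$ with $X$ of K3$^{[n+m]}$-type.
\end{theorem}

\begin{proof}
Choose an $n$-primitive lift $\lambda$ and $s\in\Z$ with $\lambda^2-2ns=2m-2$. Use the B-field $\lambda/n$, and set $\ma=(n,\lambda,s)$ and $\mv=(n,\lambda,s-1)$. Both are primitive and algebraic, and
\[
-2\le\ma^2=2m-2\le2n-4,\qquad \mv^2=\ma^2+2n\le4n-4.
\]
The hyperplanes $D^\perp$, for nonzero $D\in\NS(S)$ with $D^2\ge-n^3(2n+4)$, are locally finite in the ample cone. Choose a polarization $h$ that avoids them and is generic for $\ma$ and $\mv$.

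Let $F$ be a $\mu$-semistable torsion-free twisted sheaf of class $\mc\in\{\ma,\mv\}$. Take a filtration of $F$ with torsion-free $\mu$-stable factors of equal slope. Let $\mc_i=(r_i,\lambda_i,s_i)$ be their classes, so $\mc_i^2\ge-2$. The classes $\xi_i=\lambda_i/r_i-\lambda/n$ lie in $\NS(S)_\Q\cap h^\perp$, so $\xi_i^2\le0$. Moreover
\[
-\sum_i r_i\xi_i^2=\frac{\mc^2}{n}-\sum_i\frac{\mc_i^2}{r_i}\le4+2n.
\]
Therefore $D=nr_1\xi_1=n\lambda_1-r_1\lambda$ lies in $\NS(S)\cap h^\perp$ and has $D^2\ge-n^3(2n+4)$. By the choice of $h$, we get $D=0$. As $\lambda$ is $n$-primitive, this forces $r_1=n$. Thus $F$ is $\mu$-stable.

We finish as in \cite[Lemma~5.2]{FPV}. Let $l$ be the length of $F^{\vee\vee}/F$. The sheaf $F^{\vee\vee}$ is $\mu$-stable, so $\mc^2-2nl\ge-2$. This gives $l=0$ for $\mc=\ma$ and $l\le1$ for $\mc=\mv$. Now Theorem~\ref{thm:uhl} applies. Take $X=\MM_h(\mv,\alpha)$ and $M=\MM_h(\ma,\alpha)$, and let $Y$ be the normalization of the image of the Uhlenbeck contraction.
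\end{proof}

\section{The converse via stability conditions}\label{sec:converse}

\begin{theorem}\label{thm:converse}
Suppose that a nontrivial class $\alpha\in\Br(S)[n]$ has a realization of type $(n,m)$ with $X$ of K3$^{[N]}$-type. Then $m\in\Sigma_n(\alpha)$.
\end{theorem}

It suffices to show that $m\le n-1$, and that $w(E)$ is the reduction of an $n$-primitive class $\lambda$ with $\lambda^2\equiv2m-2\bmod2n$. These assertions are invariant under deformation, and so is the hypothesis $w(E)\ne0$, which follows from the nontriviality of $\alpha$.

We therefore pass to the deformation of Lemma~\ref{lem:special} and drop the subscript $t$. The contraction $\pi$ will not be used again; the class $\omega$ takes its place. We will identify $Q\to Z$ with a bundle of extensions over a product of two moduli spaces.

\subsection{Splitting the Mukai vector}
Let $\calH\subset\tL_X$ be the primitive rank two sublattice whose rational span contains $\mv$ and $\ell$. It has signature $(1,1)$. By Lemma~\ref{lem:special}(3), it consists of all the algebraic classes orthogonal to $\omega$.

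\begin{lemma}\label{lem:basis}
The lattice $\calH$ has a basis $\ma,\mb$ such that
\[
\ma+\mb=\mv,\qquad \ma^2,\ \mb^2\ge-2,\qquad \ma\cdot\mv,\ \mb\cdot\mv\ge0,\qquad \ma\cdot\mb\ge2.
\]
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:markman}(2), some $\mc\in\calH$ satisfies \eqref{eq:wall}. Such a class is not proportional to the primitive vector $\mv$. Choose one for which the index of $\langle\mc,\mv\rangle$ in $\calH$ is least. Note that $(\mv-\mc)^2\ge\mc^2\geq-2$ and $(\mv-\mc)\cdot\mv>0$.

Suppose the index exceeds one. Then the triangle with vertices $0,\mc,\mv$ contains another lattice point $\mc_1=x\mc+y\mv$, where $x,y\ge0$ and $x+y\le1$. Since $\mv$ is primitive, $0<x<1$. We also have $\mv-\mc_1=x(\mv-\mc)+(1-x-y)\mv$. Expanding these two expressions shows that $\mc_1$ and $\mv-\mc_1$ have square at least $-2$ and pair nonnegatively with $\mv$. One of them then satisfies \eqref{eq:wall}, and its index is $x$ times that of $\mc$. This is a contradiction.

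So $\{\ma,\mb\}=\{\mc,\mv-\mc\}$ is a basis. Put $j=\ma\cdot\mb$. If $\mc^2=-2$, then $j=\mc\cdot\mv+2\ge2$. Otherwise $\ma$ and $\mb$ lie in the same closed positive cone, so $j\geq0$, and $j^2>\ma^2\mb^2\ge(\mc^2)^2$ because $\calH$ is hyperbolic. Hence $j\ge2$ unless $\mc^2=0$ and $\mc\cdot\mv=1$.

It remains to exclude this last case, in which $\calH\cong U$. By surjectivity of the period map, $\calH^\perp$ is Hodge isometric to $\HH^2(S',\Z)$ for a K3 surface $S'$. The class $\omega$ is orthogonal to no nonzero algebraic class in $\calH^\perp$. After applying reflections and a sign, we may assume that it is ample on $S'$.

Extend the isometry to the Mukai lattice of $S'$ by sending $\mv$ to $\pm(1,0,1-N)$. Composing with $-1$ on $\calH$ if necessary, we arrange that $\ell$ goes to a positive multiple of the Hilbert--Chow divisor on $S'^{[N]}$. Then $\omega-\eps\ell$ is ample on both $X$ and $S'^{[N]}$ for small $\eps>0$. So $X\cong S'^{[N]}$ by Theorem~\ref{thm:markman}(1), and $\omega$ comes from an ample class on the symmetric product.

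By Lemma~\ref{lem:special}(2), the fibers of $f$ are the positive-dimensional fibers of the Hilbert--Chow morphism. These include fibers of dimension $1$ and of dimension $N-1$. Thus $n=N=2$, $m=0$ and $E=\PP(T_{S'})$. This gives $w(E)=0$, contrary to hypothesis.
\end{proof}

\subsection{Stable extensions}
The transcendental lattice of $X$ is even and positive definite of rank two. So it is Hodge isometric to $T(S')$ for a projective K3 surface $S'$ \cite[Chapter~14]{Huy}. Its primitive embedding in $U^4\oplus E_8(-1)^2$ is unique up to isometry \cite[Theorem~1.14.4]{Nik}. We may therefore identify $\tL_X$ with $\HH^*(S',\Z)$ as a Hodge lattice.

Choose $u\in\calH_\R$ close to $\mv$ such that
\[
u^2>0,\qquad u\cdot\ma>0,\qquad u\cdot\mb>0,\qquad u^\perp\cap\calH=0.
\]
If $\mv\cdot(\ma-\mb)\neq0$, we also require $u\cdot(\ma-\mb)$ to have the same sign. Set
\[
\Omega_\eps=-u+i(\omega-\eps\ell).
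\]
The vectors $u$ and $\omega$ span a positive plane that is orthogonal to no nonzero algebraic class. Changing the signs of $\mv,\ma,\mb,u$ together reverses its orientation, so we may assume that $\Omega_0\in\mathcal P^+_0$. For small $\eps>0$, let $\sigma_\eps$ be a stability condition with central charge given by $\Omega_\eps$.

On $\calH_\R$ this central charge is the injective map $\mx\mapsto-u\cdot\mx-i\eps\,\ell\cdot\mx$. A class $\mx\in\calH$ with $u\cdot\mx>0$ thus has a phase $\phi_\mx=1+O(\eps)$. Semistable objects of class $\mx$ will always be shifted to have this phase.

\begin{lemma}\label{lem:ext}
Let $\mx,\my$ be a basis of $\calH$ with $u\cdot\mx>0$ and $u\cdot\my>0$, ordered so that $\phi_\mx<\phi_\my$. The following hold for all small $\eps>0$.
\begin{enumerate}
\item There are no strictly $\sigma_\eps$-semistable objects of class $\mx$, $\my$ or $\mx+\my$.
\item If $F_\mx$ and $F_\my$ are stable of classes $\mx$ and $\my$, then every nonsplit extension $F_\mx\to F\to F_\my$ is stable.
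\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be an object of class $\mx$, $\my$ or $\mx+\my$ whose Harder--Narasimhan phases lie in $[\phi_\mx,\phi_\my]$. Let $\mz$ be the class of a stable factor of one of its Harder--Narasimhan factors. Then $\mz^2\ge-2$.

All the phases involved are $1+O(\eps)$. So $|\Omega_\eps\cdot\mz|$ is bounded independently of $\eps$ and $F$, and $\operatorname{Im}(\Omega_\eps\cdot\mz)=O(\eps)$. The orthogonal complement of a positive plane in the real algebraic Mukai lattice is negative definite. It follows that $\mz$ lies in a finite set independent of $\eps$, and that $\omega\cdot\mz=O(\eps)$. For small $\eps$ we get $\omega\cdot\mz=0$, that is, $\mz\in\calH$. The bound on its phase now gives $\mz\in\Z_{\ge0}\mx+\Z_{\ge0}\my$.

Thus either $F$ is stable, or it has class $\mx+\my$ and a Harder--Narasimhan triangle $F'_\my\to F\to F'_\mx$ with stable factors of classes $\my$ and $\mx$. This proves (1).

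Suppose the second alternative holds for the extension in (2). We have $\Hom(F'_\my,F_\mx)=0$, so the composite $F'_\my\to F\to F_\my$ is nonzero. It is then an isomorphism, and the extension splits.
\end{proof}

Label $\ma$ and $\mb$ so that $\phi_\ma<\phi_\mb$. Fix $\eps$ so small that $\omega-\eps\ell$ is ample, and that Lemma~\ref{lem:ext} holds for each of the bases $\{\ma,\mb\}$, $\{\ma,\mb-\ma\}$, $\{\mb,\ma-\mb\}$ on which $u$ is positive. Write $\sigma=\sigma_\eps$. We have
\[
\operatorname{Im}\Bigl(\frac{-\Omega_\eps}{\Omega_\eps\cdot\mv}\Bigr)=\frac{\omega-\eps\ell}{u\cdot\mv}.
\]
So Theorems~\ref{thm:moduli}(2) and~\ref{thm:markman}(1) identify $X$ with $\MM_\sigma(\mv)$, in such a way that $\theta_\mv$ is the given identification $\mv^\perp=\HH^2(X,\Z)$.

\begin{prop}\label{prop:structure}
Let $W=\MM_\sigma(\ma)\times\MM_\sigma(\mb)$. Then $\ma\cdot\mb=n$, and $\Hom(A,B)=\Hom(B,A)=0$ for all $(A,B)\in W$. There is an isomorphism $W\cong Z$ under which $Q$ is the bundle of lines in the spaces $\Ext^1(B,A)$.
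\end{prop}

\begin{proof}
Put $j=\ma\cdot\mb\ge2$. Objects $A$ and $B$ as in the statement lie in a common heart, and $\Hom(B,A)=0$ since $\phi_\ma<\phi_\mb$. By Serre duality and Riemann--Roch, $R\Hom(B,A)$ lies in degrees $1$ and $2$, and
\[
\dim\Ext^1(B,A)=j+\dim\Hom(A,B).
\]

Let $\mathcal A$ and $\mathcal B$ be the twisted universal families. Their relative $R\Hom$ is, locally on $W$, a map of vector bundles $K^1\to K^2$. The lines in the kernels of its fibers form a proper scheme $f'\colon Q'\to W$. The fiber over $(A,B)$ is the projective space of lines in $\Ext^1(B,A)$. On $S'\times Q'$ there is a twisted universal extension
\[
\mathcal A\otimes\calO_{Q'}(1)\to\mathcal F\to\mathcal B.
\]
By Lemma~\ref{lem:ext}, it defines a morphism $G\colon Q'\to X$. Computing its Mukai homomorphism gives
\begin{align}
\deg\bigl(G^*x|_{\text{line in a fiber of }f'}\bigr)&=x\cdot\ma\qquad\text{for }x\in\mv^\perp,\label{eq:degree}\\
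G^*\omega&=f'^*\omega_W,\qquad\text{where }\omega_W=\theta_\ma(\omega)+\theta_\mb(\omega).\label{eq:omega}
\end{align}

\emph{The fibers give $j\le n$.} The classes $\ma$ and $\mv$ form a basis of a primitive sublattice of the unimodular lattice $\tL_X$. So some integral class $x\in\mv^\perp$ has $x\cdot\ma=1$. By \eqref{eq:degree}, $G$ is nonconstant on each line in a fiber of $f'$. The images of these lines have $\omega$-degree zero. By Lemma~\ref{lem:special}(2), $G$ therefore maps each fiber of $f'$ into a fiber of $f$. This map of projective spaces is a linear embedding, because an integral class pulls back to a class of degree one. Hence
\begin{equation}\label{eq:upper}
j+\dim\Hom(A,B)\le n\qquad\text{for all }(A,B)\in W.
\end{equation}

\emph{The base gives $j\ge n$.} Since $q(\omega)>0$, the Fujiki relations on the factors of $W$ give $\omega_W^{\dim W}\ne0$. This class stays nonzero on a projective resolution of a component of $Q'$ that dominates $W$. By \eqref{eq:omega}, it equals there the pullback of $\omega_Z^{\dim W}$ under $f\circ G$. So $\dim W\le\dim Z$. On the other hand,
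\[
\dim W=\ma^2+\mb^2+4=\mv^2+4-2j,\qquad \dim Z=\dim X-2(n-1)=\mv^2+4-2n.
\]
Hence $j\ge n$.

By \eqref{eq:upper}, we conclude that $j=n$ and that $\Hom(A,B)$ always vanishes. Thus $Q'$ is a $\PP^{n-1}$-bundle over $W$, and $G$ maps its fibers isomorphically to fibers of $f$. So $G$ descends to a morphism $g\colon W\to Z$ with $Q'\cong g^*Q$ and $g^*\omega_Z=\omega_W$.

Now $\dim W=\dim Z$ and $\omega_W^{\dim W}\neq0$, so $g$ is generically finite. Both canonical bundles are trivial, so the Jacobian determinant of $g$ is a nonzero constant, and $g$ is \'etale. As $Z$ is simply connected, $g$ is an isomorphism.
\end{proof}

\subsection{Reading off the Brauer class}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
An isomorphism between products of irreducible hyperk\"ahler manifolds is a product of isomorphisms, up to reordering the factors \cite{Bea}. By Proposition~\ref{prop:structure}, we may thus write $\{\ma,\mb\}=\{\mc,\mc'\}$ with $S=\MM_\sigma(\mc)$ and $M=\MM_\sigma(\mc')$. Then
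\[
\mc^2=0,\qquad\mc'^2=2m-2,\qquad\mc\cdot\mc'=n.
\]

Let $\Phi$ be the equivalence attached to $\mc$ by Theorem~\ref{thm:moduli}(3), and let $C'\in M$ be the point defining $E$. The derived fiber of $\Phi(C')$ at $C\in S$ is $R\Hom(C,C')$. By Proposition~\ref{prop:structure}, this is an $n$-dimensional space in degree one. So $V=\Phi(C')[1]$ is a twisted vector bundle of rank $n$ on $S$. By the same proposition and Serre duality, $E$ is the projectivization of $V$ or of $V^\vee$.

Let $(n,\lambda,s)$ be the Mukai vector of $V$ for some choice of B-field. By \eqref{eq:w}, $w(E)=\pm\lambda\bmod n$. The isometry induced by $\Phi$ sends $\mc$ to $(0,0,1)$ and $\mc'$ to $-(n,\lambda,s)$. Hence
\[
\lambda^2-2ns=2m-2.
\]
Also $\mc$ and $\mc'$ span the primitive lattice $\calH$. So $(n,\lambda)$ is primitive in $\Z\oplus\HH^2(S,\Z)$, which says that $\lambda$ is $n$-primitive.

Finally, suppose that $m\ge n$. Then $\mz=\mc'-\mc$ satisfies
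\[
\mz^2=2m-2-2n\ge-2,\qquad\mz\cdot\mv=2m-2>0,\qquad\mz\cdot\mc=n>0.
\]
By the choice of $u$ we have $u\cdot\mz>0$, so Lemma~\ref{lem:ext} applies to the basis $\{\mc,\mz\}$. Stable objects of both classes exist by Theorem~\ref{thm:moduli}(1). They have nonsplit extensions in either order, as $\mz\cdot\mc>0$. We obtain a stable object of class $\mc'$ with a nonzero morphism to or from a stable object of class $\mc$. This contradicts Proposition~\ref{prop:structure}. Hence $m\le n-1$.
\end{proof}

\section{Estimating the minimal dimension: Diophantine analysis}\label{sec:dioph}

Fix $\alpha\in\Br(S)[n]$ and a primitive ample class $h$ with $h^2=2d$. Let $p^e$ be a prime power exactly dividing $n$. Let $V_p\subset\Z$ be the set of integers congruent modulo $p^e$ to $\lambda^2/2$, for some lift $\lambda$ of $\alpha$ not divisible by $p$. By the Chinese remainder theorem,
\begin{equation}\label{eq:crt}
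m_n(\alpha)=\min\{\,m\ge0: m-1\in V_p\text{ for all }p\mid n\,\}.
\end{equation}

\subsection{A bound in every Picard rank}

\begin{lemma}\label{lem:local}
There are an exponent $s$ with $p^s\mid\gcd(n,d)$, an integer $c$, and a sign $\eta$, such that
\[
V_p\supset\Bigl\{c+p^sy:\leg yp=\eta\Bigr\}\quad\text{if $p$ is odd},\qquad V_p\supset c+2^{s+5}\Z\quad\text{if }p=2.
\]
\end{lemma}

\begin{proof}
Take $\lambda_0$ as in \eqref{eq:lifts}, and put $i=\lambda_0\cdot h$. Then $V_p$ contains the class of $\lambda_0^2/2+ik+dk^2$ modulo $p^e$ for every $k\in\Z_p^\times$. Let $p^s=\gcd(d,i,p^e)$. If $s=e$, take $c=\lambda_0^2/2$. Otherwise write $dk^2+ik=p^sP(k)$, where $P(k)=d'k^2+i'k$ and $p$ does not divide both $d'$ and $i'$.

\emph{Case 1: $p$ is odd and $p\mid d'$.} By Hensel's lemma, $P(\Z_p^\times)=\Z_p^\times$.

\emph{Case 2: $p$ is odd and $p\nmid d'$.} Write $P(k)=d'(k+k_0)^2-d'k_0^2$ with $k_0\in\Z_p$. Each square in $\Z_p^\times$ equals $(k+k_0)^2$ for two values of $k$ that are distinct modulo $p$, and one of them is a unit. So $P(\Z_p^\times)\supset-d'k_0^2+d'(\Z_p^\times)^2$.

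\emph{Case 3: $p=2$.} The derivatives $P'(1)=2d'+i'$ and $P'(3)=6d'+i'$ are not both divisible by $8$. By Hensel's lemma, $P(\Z_2^\times)$ contains $P(1)+2^5\Z_2$ or $P(3)+2^5\Z_2$.
\end{proof}

We use Burgess's estimate \cite[Theorem~2]{Bur}. For a nonprincipal character $\chi$ modulo a cube-free integer $R$, an interval $I$, an integer $r\geq1$ and $\delta>0$, it states that
\[
\sum_{y\in I}\chi(y)\ll_{r,\delta}|I|^{1-1/r}R^{(r+1)/(4r^2)+\delta}.
\]

\begin{lemma}\label{lem:burgess}
For each $\eps>0$ there is $C'_\eps$ with the following property. Let $R$ be odd and squarefree, and fix a sign $\eta_p$ for each $p\mid R$. Then every interval of length $C'_\eps R^{1/4+\eps}$ contains an integer $y$ with $\leg yp=\eta_p$ for all $p\mid R$.
\end{lemma}

\begin{proof}
Let $|I|\ge R^{1/4+\eps}$, and let $\nu$ be the number of prime factors of $R$. Expand
\[
\sum_{y\in I,\ \gcd(y,R)=1}\ \prod_{p\mid R}\Bigl(1+\eta_p\leg yp\Bigr)
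\]
as a signed sum of $2^\nu=R^{o(1)}$ character sums modulo $R$. The principal character contributes $|I|\varphi(R)/R+O(2^\nu)=|I|R^{-o(1)}$. Choose $r>1/(4\eps)$ and $\delta$ small. Then each other character contributes $O_\eps(|I|R^{-\gamma})$, where $\gamma=\eps/r-1/(4r^2)-\delta>0$. So the sum is positive once $R$ is large in terms of $\eps$. For the remaining $R$, any interval of length $R$ contains a solution.
\end{proof}

\begin{prop}\label{prop:general}
We have $m_n(\alpha)\le C_\eps\gcd(n,d)^{3/4}n^{1/4+\eps}$, with $C_\eps$ depending only on $\eps$.
\end{prop}

\begin{proof}
Write $e_p$, $s_p$ and $c_p$ for the data at $p$. Let $g=\prod_{p\mid n}p^{s_p}$ if $n$ is odd, and $32$ times this product if $n$ is even. Let $R$ be the product of the odd primes $p\mid n$ with $s_p<e_p$. Then $g\le32\gcd(n,d)$ and $gR\le32n$.

Choose $c$ with $c\equiv c_p\bmod p^{e_p+5}$ for all $p\mid n$. By Lemma~\ref{lem:local}, the integer $c+gy$ lies in every $V_p$ as soon as $y$ has a prescribed Legendre symbol at each $p\mid R$. At an odd prime with $s_p=e_p$ there is no condition, since $V_p$ is a union of classes modulo $p^{e_p}$. Apply Lemma~\ref{lem:burgess} to an interval starting at $-(c+1)/g$. By \eqref{eq:crt},
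\[
m_n(\alpha)\le C'_\eps\, gR^{1/4+\eps}\le C'_\eps\, g^{3/4}(gR)^{1/4+\eps}.\qedhere
\]
\end{proof}

\subsection{Higher Picard rank}
Call a prime $p$ \emph{good} if it is odd and does not divide the discriminant of $\NS(S)$. For good $p$, the lattice $\HH^2(S,\Z_p)$ is the orthogonal sum of the unimodular lattices $\NS(S)\otimes\Z_p$ and $T(S)\otimes\Z_p$. Modulo $p^e$, the lifts of $\alpha$ are then the classes
\begin{equation}\label{eq:good}
x+\tau,\qquad\text{with $x\in\NS(S)\otimes\Z_p$ arbitrary and $\tau\in T(S)\otimes\Z_p$ fixed.}
\end{equation}
Recall that $S$ has a genus one fibration if and only if $\NS(S)$ contains a nonzero isotropic vector \cite[Chapter~11]{Huy}.

\begin{prop}\label{prop:higher}
If $\rho(S)\ge2$, then $m_n(\alpha)\le C_S(\log n)^2$. If $\rho(S)\ge3$ or $S$ has a genus one fibration, then $m_n(\alpha)\le C_S$. If $\rho(S)\ge12$, then $m_n(\alpha)=0$.
\end{prop}

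\begin{proof}
By Lemma~\ref{lem:local}, each $V_p$ contains a residue class modulo $p^{v_p(d)+5}$. Let $g$ be the product of these moduli over the primes $p\mid n$ that are not good. It is bounded in terms of $S$.

Suppose $\rho(S)\ge2$ and $p$ is good. A unimodular $\Z_p$-lattice of rank at least two represents every unit, necessarily by a vector not divisible by $p$. By \eqref{eq:good}, $V_p$ contains every integer not congruent to $\tau^2/2$ modulo $p$. So there is $c\in\Z$ such that $c+gy$ lies in every $V_p$ whenever $\gcd(y,n)=1$. Iwaniec \cite{Iwa} proved that gaps between integers coprime to $n$ are $O((\log n)^2)$. The first claim follows from \eqref{eq:crt}.

Under the second hypothesis, $\NS(S)/p$ is isotropic for every good $p$. So $\NS(S)\otimes\Z_p$ contains a hyperbolic plane, with standard basis $e_1,e_2$. Taking $x=e_1+ke_2$ in \eqref{eq:good} shows that $V_p=\Z$. Hence $m_n(\alpha)<g$.

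If $\rho(S)\ge12$, then $\NS(S)$ contains $U$ \cite[Corollary~14.3.8]{Huy}. This is an orthogonal summand of $\HH^2(S,\Z)$, and the $U$-component of a lift may be chosen freely. Taking it to be $e_1+ke_2$ gives $V_p=\Z$ for every $p$.
\end{proof}

\subsection{Lower bounds}

\begin{prop}\label{prop:lower}\
\begin{enumerate}
\item If $\rho(S)=1$ and $n\mid d$, then some class $\alpha$ of order $n$ has $\Sigma_n(\alpha)=\{n-1\}$.
\item Suppose that $\rho(S)\le2$ and $S$ has no genus one fibration. Then for every $K$ there are $n$ and a class $\alpha$ of order $n$ with $m_n(\alpha)>K$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The lattice $T(S)$ contains $U$, with standard basis $e_1,e_2$. Let $\alpha$ have the lift $e_1-2e_2$. This lift pairs to $1$ with $e_2\in T(S)$, so $\alpha$ has order $n$. Every lift $\lambda$ is congruent to $e_1-2e_2+kh$ modulo $n$ for some $k$. Hence $\lambda^2/2\equiv-2+dk^2\equiv-2\bmod n$.

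(2) There are infinitely many good primes $p$ for which $\NS(S)/p$ is anisotropic. In rank one all good primes qualify. In rank two, the absolute value of the discriminant is not a square, and we take the primes modulo which it is a nonresidue. For such $p$, no $x\in\NS(S)$ has $x^2/2\equiv p\bmod p^2$.

Choose distinct primes $p_0,\dots,p_K$ of this kind, and put $n=\prod p_j^2$. Each $T(S)\otimes\Z_{p_j}$ contains a hyperbolic plane. So there is $\tau\in T(S)$, divisible by no $p_j$, with
\[
\tau^2/2\equiv j-1-p_j\bmod p_j^2\qquad(0\le j\le K).
\]
The class $\alpha$ with lift $\tau$ has order $n$. By \eqref{eq:good}, $j-1\notin V_{p_j}$ for each $j$. Hence $m_n(\alpha)>K$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

Theorem~\ref{thm:main} is the combination of Theorems~\ref{thm:exist} and~\ref{thm:converse} with the dimension formula of Lemma~\ref{lem:normal}. Theorem~\ref{thm:bounds} is the combination of Propositions~\ref{prop:general}, \ref{prop:higher} and~\ref{prop:lower}. For Theorem~\ref{thm:types}(2) we need one more input.

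\begin{theorem}[Fu--Wang--Zheng, Theorem 1.1 in each of \cite{FWZ4,FWZ6,FWZ20}]\label{thm:fwz}
A hyperk\"ahler manifold of dimension $2N$ with $b_2=23$ is of K3$^{[N]}$-type if $N=2$, $N=3$ or $N\ge10$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:types}]
Suppose that a realization of type $(n,m)$ has $m<m_n(\alpha)$. By Theorem~\ref{thm:converse}, $X$ is not of K3$^{[N]}$-type. Since $m_n(\alpha)>0$, Proposition~\ref{prop:higher} gives $\rho(S)\le11$. Then $13\le b_2(X)\le23$ by Proposition~\ref{prop:betti}. The other known types have $b_2=7$, $8$ or $24$, which proves (1).

In the situation of (2), Proposition~\ref{prop:betti} gives $b_2(X)=23$. If $n\ge10$, then $\dim X\ge20$. If $n=2$, then $m<m_2(\alpha)\le1$, so $\dim X=4$. In both cases Theorem~\ref{thm:fwz} gives a contradiction.
\end{proof}

\section{Comparison with existing constructions}\label{sec:examples}

Let $\NS(S)=\Z h$ with $h^2=2d$, and let $\alpha$ have prime order $p$. In the notation of \cite{FPV}, choose a B-field $\lambda_0/p$, and write $\lambda_0^2=-2c_\alpha$ and $\lambda_0\cdot h=i_\alpha$. For $n=pr$, the lifts of $\alpha$ modulo $n$ are the classes $r\lambda_0+kh$. Such a class is $n$-primitive exactly when $\gcd(r,k)=1$. By Theorem~\ref{thm:main}, a realization of type $(pr,m)$ with $X$ of K3$^{[N]}$-type exists if and only if $m<pr$ and
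\begin{equation}\label{eq:fpv}
dk^2+i_\alpha rk-c_\alpha r^2\equiv m-1\bmod pr\qquad\text{for some $k$ coprime to $r$.}
\end{equation}
This is the congruence studied for $m\leq2$ in \cite[\S7]{FPV}, where it serves as a sufficient condition.

\begin{example}\label{ex:prime}
Let $r=1$ and $p\nmid2d$, and put $\Delta_\alpha=i_\alpha^2+4dc_\alpha$. By \eqref{eq:fpv}, $m_p(\alpha)$ is the least $m\ge0$ for which $\Delta_\alpha+4d(m-1)$ is a square modulo $p$, zero included. Every value of $\Delta_\alpha$ modulo $p$ occurs. So on a surface of degree two, the maximum of $m_p(\alpha)$ over $\alpha$ is exactly the length of the longest run of consecutive quadratic nonresidues modulo $p$.
\end{example}

\begin{example}
Let $p\equiv1\bmod4$ divide $d$ exactly once. Let $\alpha$ be of Type~B, meaning that $i_\alpha=0$ and $c_\alpha$ is a nonresidue modulo $p$. For these classes \cite{FPV} did not find an Uhlenbeck construction with $\dim M\le4$.

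In fact, no realization of K3$^{[N]}$-type has $\dim M\le4$, whatever the value of $r$. Reducing \eqref{eq:fpv} modulo $p$ excludes $m=0$ and $m=2$. For $m=1$ it gives $p\mid r$. Reducing modulo $p^2$ then gives $p\mid k$, which contradicts $\gcd(r,k)=1$.
\end{example}

\end{document}
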